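\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\title[The equality case in Godbersen's inequalities]{A short proof of the equality case in Godbersen's inequality and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godbersen's inequality $V_n(K[k],-K[n-k])\le\binom nk\vol_n(K)$, $1\le k\le n-1$, is strict for every convex body $K\subset\R^n$ other than a simplex, and so are its higher-order versions. This was recently shown by Friedland, Putterman and Szusterman, and by Fry\v{s}, Kotrbat\'y, Mouamine and Wang. We give a short, self-contained proof that treats all orders at once. The main observation is that monotonicity of mixed volumes forces an extremal body to satisfy the B\'ezout inequality. Neither the Alexandrov-Fenchel nor the Brunn-Minkowski inequality is used.
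\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\mathcal K^n$ be the family of non-empty compact convex subsets of $\R^n$. Its members of positive volume are called convex bodies. Volume and mixed volume are denoted by $\vol_n$ and $V_n$, and an argument $K[j]$ of $V_n$ stands for $K$ repeated $j$ times.

Godbersen \cite{G} conjectured in 1938 that every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:god}
V_n(K[k],-K[n-k])\le\binom nk\vol_n(K),\qquad 1\le k\le n-1.
\end{equation}
Kotrbat\'y and Mouamine \cite{KM} proved this, and identified the simplices as the only extremal polytopes. The restriction to polytopes was removed by Friedland, Putterman and Szusterman \cite{FPS} and, independently, by Fry\v{s}, Kotrbat\'y, Mouamine and Wang \cite{FKMW}:

\begin{thm}[{\cite[Theorem 3]{FPS}, \cite{FKMW}}]\label{thm:god}
A convex body $K\subset\R^n$ which attains equality in \eqref{eq:god} for some $k\in\{1,\dots,n-1\}$ is an $n$-simplex.
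\end{thm}

Both papers also settle a higher-order version, conjectured by Schneider \cite{S2000} and by Kotrbat\'y \cite{K}. For $p\ge1$, let $\imath_j:\R^n\to\R^{pn}=(\R^n)^p$ be the inclusion of the $j$-th factor, and put $\Delta_px=(x,\dots,x)\in\R^{pn}$.

\begin{thm}[{\cite[Theorems 5 and 9]{FPS}, \cite{FKMW}}]\label{thm:higher}
Let $K\subset\R^n$ be a convex body, let $p\ge1$, and let $a_0,\dots,a_p\in\{1,\dots,n\}$ have sum $pn$. Then
\begin{multline}\label{eq:higher}
V_{pn}(-\Delta_pK[a_0],\imath_1K[a_1],\dots,\imath_pK[a_p])\\
\le\binom{n}{n-a_0,\dots,n-a_p}\frac{(n!)^p}{(pn)!}\vol_n(K)^p,
\end{multline}
and if equality holds, then $K$ is an $n$-simplex.
\end{thm}

Theorem \ref{thm:god} is the case $p=1$, $(a_0,a_1)=(n-k,k)$. The purpose of this note is to give a simpler proof of Theorem \ref{thm:higher}.

Here is the idea, for $p=1$. The proof of \eqref{eq:god} in \cite{KM} applies monotonicity $n$ times to the inclusion $\Delta_2K\subset K\times K$. We use instead the inclusions $\Delta_2L_i\subset L_i\times L_i$, for arbitrary $L_1,\dots,L_n\in\mathcal K^n$. Writing $L_I$ for the list $(L_i)_{i\in I}$, this gives
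\[
V_n(K[k],-K[n-k])\,V_n(L_1,\dots,L_n)\le\sum_{|I|=k}V_n(L_I,K[n-k])\,V_n(L_{I^c},K[k]).
\]
If $K$ is extremal and has volume $1$, the first factor on the left equals the number of terms on the right. An immediate induction then yields the \emph{B\'ezout inequality}
\begin{equation}\label{eq:bezout}
V_n(L_1,\dots,L_n)\le\prod_{i=1}^nV_n(L_i,K[n-1]).
\end{equation}
One integration along parallel chords shows from \eqref{eq:bezout} that $K$ contains the vertices of a circumscribed simplex, and so coincides with it.

The standard facts we need are listed in \S\ref{sec:prelim}. The inequality with free bodies $L_i$ is proved, for all $p$, in \S\ref{sec:ineq}, and the equality case in \S\ref{sec:equality}.

\subsection*{Related work}
Both earlier proofs of Theorem \ref{thm:higher} start from an equivalent form of equality in the Alexandrov-Fenchel inequality. In \cite{FPS} this is combined with the inequalities of order $2p$ to reduce to the case $k=1$ of Theorem \ref{thm:god}, which rests on the extremal property of the simplex for Minkowski's measure of symmetry. In \cite{FKMW} it is combined with a study of the supports of mixed area measures and a characterization of simplices by their face lattice. None of these ingredients is needed here.

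Two ideas below are borrowed. The first is the diagonal lifting in \S\ref{sec:ineq}, which is due to Kotrbat\'y and Mouamine \cite{KM}. Free bodies are inserted in the lifted mixed volume in \cite[Proposition 11]{FPS} as well, by an Alexandrov-Fenchel argument credited there to Mouamine. That paper also mentions an unpublished ``two-body Godbersen inequality'' of Fry\v{s}, which we have not seen and which may overlap with Proposition \ref{prop:multi}.

The second is the integration in Lemma \ref{lem:chord}, which is due to Langharst and Wang \cite[\S3]{LW}. They used it to prove the conjecture of Soprunov and Zvavitch \cite{SZ} that the B\'ezout inequality characterizes simplices. We do not invoke their theorem, but prove in full the case we need. With all $n$ bodies available in \eqref{eq:bezout}, their use of Minkowski's inequality can be omitted. We also replace their appeal to the Rogers-Shephard characterization of simplices by a direct argument with a circumscribed simplex; a circumscribed polytope is used similarly in \cite[\S4]{LW}. To our knowledge, the passage from equality in \eqref{eq:higher} to \eqref{eq:bezout} is new.

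\section{Preliminaries}\label{sec:prelim}

All the facts in this section are in \cite[\S5.1 and Theorem 5.3.1]{S}. The mixed volume $V_N$ on $\mathcal K^N$ is non-negative and symmetric, and $V_N(M[N])=\vol_N(M)$. In each argument it is Minkowski linear, translation invariant and monotone under inclusion. It is unchanged when one linear map of determinant $1$ is applied to all arguments. It vanishes if more than $d$ of its arguments lie in a $d$-dimensional subspace.

We use the \emph{projection formula} in the following form. Let $E\subset\R^N$ be a subspace of dimension $d\in\{1,\dots,N-1\}$, and let $P$ be the orthogonal projection onto $E^\perp$. If $M_1,\dots,M_N\in\mathcal K^N$ and $M_1,\dots,M_d\subset E$, then
\begin{equation}\label{eq:proj}
N!\,V_N(M_1,\dots,M_N)=d!\,V_d(M_1,\dots,M_d)\cdot(N-d)!\,V_{N-d}(PM_{d+1},\dots,PM_N),
\end{equation}
the mixed volumes on the right being computed in $E$ and $E^\perp$.

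Finally, let $h_L(u)=\max_{x\in L}\langle x,u\rangle$. The surface area measure $S_K$ of a convex body $K\subset\R^n$ is a finite, non-zero Borel measure on the unit sphere such that
\begin{equation}\label{eq:area}
V_n(L,K[n-1])=\frac1n\int h_L\,dS_K\quad\text{for all }L\in\mathcal K^n,
\qquad \int u\,dS_K(u)=0.
\end{equation}

\section{Proof of a multilinear Godbersen inequality}\label{sec:ineq}

Fix $K$, $p$ and $a_0,\dots,a_p$ as in Theorem \ref{thm:higher}. The two sides of \eqref{eq:higher} are homogeneous of the same degree in $K$, so \emph{we assume from now on that $\vol_n(K)=1$}. Put
\[
G=\frac{(pn)!}{(n!)^p}\,V_{pn}(-\Delta_pK[a_0],\imath_1K[a_1],\dots,\imath_pK[a_p]).
\]
The numbers $n-a_j$ have sum $n$. Let $\mathcal P$ be the set of ordered partitions $(I_0,\dots,I_p)$ of $\{1,\dots,n\}$ with $|I_j|=n-a_j$ for all $j$, empty parts being allowed. In this notation, \eqref{eq:higher} reads $G\le|\mathcal P|$.

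\begin{prop}\label{prop:multi}
For all $L_1,\dots,L_n\in\mathcal K^n$,
\begin{equation}\label{eq:multi}
G\cdot V_n(L_1,\dots,L_n)\le\sum_{(I_0,\dots,I_p)\in\mathcal P}\ \prod_{j=0}^pV_n(L_{I_j},K[a_j]).
\end{equation}
\end{prop}

\begin{proof}
Let $N=(p+1)n$, let $e_0,\dots,e_p:\R^n\to\R^N$ be the inclusions of the $p+1$ factors, and let $\Delta=e_0+\dots+e_p$. Write $\mathcal C=(e_0K[a_0],\dots,e_pK[a_p])$, and consider
\[
W=N!\,V_N(\Delta L_1,\dots,\Delta L_n,\mathcal C).
\]
The map $T(x_0,\dots,x_p)=(x_0,x_1-x_0,\dots,x_p-x_0)$ has determinant $1$, and $T\Delta=e_0$. If $P$ is the projection onto the last $p$ factors, then $PTe_0=-\Delta_p$ and $PTe_j=\imath_j$ for $j\ge1$. Applying $T$, and then \eqref{eq:proj} with $E=e_0\R^n$, we get
\[
W=(n!)^{p+1}\,G\cdot V_n(L_1,\dots,L_n).
\]
On the other hand, $\Delta L_i\subset e_0L_i+\dots+e_pL_i$, so monotonicity and multilinearity give
\[
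W\le\sum_{\sigma:\{1,\dots,n\}\to\{0,\dots,p\}}N!\,V_N(e_{\sigma(1)}L_1,\dots,e_{\sigma(n)}L_n,\mathcal C).
\]
Given $\sigma$, put $I_j=\sigma^{-1}(j)$. In the corresponding term, $|I_j|+a_j$ arguments come from the $n$-dimensional subspace $e_j\R^n$. These $p+1$ numbers have sum $(p+1)n$, and the term vanishes if one of them exceeds $n$. So only the terms with $(I_0,\dots,I_p)\in\mathcal P$ remain. By repeated use of \eqref{eq:proj}, such a term equals $\prod_{j=0}^p n!\,V_n(L_{I_j},K[a_j])$. Dividing by $(n!)^{p+1}$ gives \eqref{eq:multi}.
\end{proof}

The choice $L_1=\dots=L_n=K$ gives $G\le|\mathcal P|$, which proves \eqref{eq:higher}.

\section{Proof of Theorem \ref{thm:higher}: the equality case}\label{sec:equality}

Assume now that $G=|\mathcal P|$, and abbreviate $\lambda(L)=V_n(L,K[n-1])$.

\begin{lem}\label{lem:bezout}
For $0\le r\le n$ and all $L_1,\dots,L_r\in\mathcal K^n$,
\[
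V_n(L_1,\dots,L_r,K[n-r])\le\lambda(L_1)\cdots\lambda(L_r).
\]
In particular, \eqref{eq:bezout} holds.
\end{lem}

\begin{proof}
We use induction on $r$. For $r\le1$ the two sides are equal. Let $r\ge2$, call the left side $X$ and the right side $Y$, and apply \eqref{eq:multi} with $L_i=K$ for $i>r$.

A partition which has $1,\dots,r$ in a single part contributes exactly $X$ to the sum. For any other partition, each factor involves fewer than $r$ of the sets $L_1,\dots,L_r$, so the contribution is at most $Y$ by the induction hypothesis. Let $q$ be the number of partitions of this second kind. Since every $a_j\ge1$, at least two parts are non-empty, so some partition in $\mathcal P$ separates $1$ from $2$. Thus $q>0$, and
\[
|\mathcal P|\,X\le(|\mathcal P|-q)X+qY
\]
gives $X\le Y$.
\end{proof}

\begin{lem}\label{lem:chord}
If $J=[x,x+w]\subset K$, $w\ne0$, has maximal length among the chords of $K$ parallel to $w$, then $\lambda(J)=1$.
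\end{lem}

\begin{proof}
Put $\mu=\lambda(J)$; as $J\subset K$, we have $\mu\le1$. For $0\le t\le1$, the set $K_t=K\cap(K-tw)$ contains $x$ and satisfies $K_t+t[0,w]\subset K$. Hence
\[
0\le\lambda(K_t)\le1-t\mu.
\]
Let $P$ be the orthogonal projection onto $w^\perp$. The chord of $K$ over a point $y\in PK$ has length at most $|w|$, and it has length at least $t|w|$ exactly when $y\in PK_t$. Using in turn Fubini's theorem, \eqref{eq:proj} with $d=1$, and \eqref{eq:bezout}, we obtain
\begin{align*}
1=\vol_n(K)&=\int_0^1|w|\vol_{n-1}(PK_t)\,dt=n\int_0^1V_n(J,K_t[n-1])\,dt\\
&\le n\int_0^1\mu(1-t\mu)^{n-1}\,dt=1-(1-\mu)^n.
\end{align*}
Since $\mu\le1$, this forces $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Translate $K$ so that the origin is an interior point. Let $\Omega=\supp S_K$, and for $u\in\Omega$ let $H(u)=\{y:\langle y,u\rangle=h_K(u)\}$. We claim:
\begin{equation}\label{eq:meet}
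\text{any $n$ or fewer of the hyperplanes $H(u)$, $u\in\Omega$, share a point of $K$.}
\end{equation}
Indeed, let $u_1,\dots,u_n\in\Omega$, with repetitions allowed. Choose a line orthogonal to $u_1,\dots,u_{n-1}$, and a longest chord $J=[x,x+w]$ of $K$ parallel to it. Label the endpoints so that $\langle w,u_n\rangle\ge0$; then $\langle w,u_i\rangle\ge0$ for every $i$. By Lemma \ref{lem:chord} and \eqref{eq:area}, the continuous non-negative function $h_K-h_J$ has integral zero with respect to $S_K$, so it vanishes on $\Omega$. Hence $h_K(u_i)=h_J(u_i)=\langle x+w,u_i\rangle$ for every $i$, and $x+w$ is the required point.

By \eqref{eq:area}, the origin lies in the convex hull of the compact set $\Omega$. Carath\'eodory's theorem provides affinely independent $u_0,\dots,u_m\in\Omega$, with $m\le n$, and $c_0,\dots,c_m>0$ such that $\sum c_iu_i=0$. The hyperplanes $H(u_0),\dots,H(u_m)$ have no common point $y$, for this would give
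\[
0=\sum c_i\langle y,u_i\rangle=\sum c_ih_K(u_i)>0.
\]
So $m=n$, by \eqref{eq:meet}. The origin is therefore interior to the convex hull of $u_0,\dots,u_n$, and
\[
\Sigma=\{y\in\R^n:\langle y,u_i\rangle\le h_K(u_i)\text{ for }i=0,\dots,n\}
\]
is an $n$-simplex containing $K$. Each vertex of $\Sigma$ is the only common point of $n$ of the hyperplanes $H(u_i)$, so it belongs to $K$ by \eqref{eq:meet}. Hence $K=\Sigma$.
\end{proof}

\end{document}
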